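\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\title{Over $\Z^n$, every $k$-MCFL is a $k$-counter language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $X\subseteq\Z^n$, let $O_n(X)$ be the language of the words whose letter balance lies in $X$. Gebhardt, Meunier and Salvati proved that $O_n=O_n(\{0\})$ is a Multiple Context-Free Language (MCFL) of dimension $n$. We prove a converse that gives the exact dimension of every $O_n(X)$. This language is an MCFL of dimension at most $k$ if and only if it is accepted with $k$ blind counters. This holds in turn if and only if $X$ is a finite union of semilinear sets, each invariant under a subgroup of rank at least $n-k$. The result extends to all subsets of finitely generated virtually abelian groups. We deduce that, for each fixed $k\geq2$, Hilbert's tenth problem over the rationals reduces to deciding whether $O_n(X)$ has dimension at most $k$.
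\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_n=\{a_i,\bar a_i\mid i\in[n]\}$. The \emph{balance} of a word $w$ over $\Sigma_n$ is the vector $\sigma(w)\in\Z^n$ whose $i$-th entry is $|w|_{a_i}-|w|_{\bar a_i}$. Each set $X\subseteq\Z^n$ defines a language $O_n(X)=\sigma^{-1}(X)$, and $O_n$ stands for $O_n(\{0\})$. We determine, for every $X$, the position of $O_n(X)$ in the hierarchy of Multiple Context-Free Languages (MCFL)~\cite{SMFK}. Two lines of research lead to this question.

In computational linguistics, these languages model completely free word order: membership depends only on counting constraints. The standard example is $MIX$, which is rationally equivalent to $O_2$. The dimension of a grammar bounds the number of discontinuous pieces that a constituent may have. The question is therefore how much discontinuity a given counting constraint requires~\cite{Ned}.

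In group theory, $O_n$ is the word problem of $\Z^n$, and $O_n(X)$ is the membership problem of the subset $X$. The study of subsets of groups through the languages that represent them goes back to Herbst~\cite{Her}; see~\cite{Lev,CNB} for recent work. The aim there is to describe algebraically the subsets whose language lies in a given class.

Salvati~\cite{Sal} showed that $O_2$ is a $2$-MCFL, and Ho~\cite{Ho} that every $O_n$ is an MCFL. Gebhardt, Meunier and Salvati~\cite{GMS} then proved Nederhof's conjecture that $O_n$ is an $n$-MCFL. Their theorem implies that every language accepted with $k$ blind counters is a $k$-MCFL. On general languages, grammars can do much better than this. For instance, the words $a_1^{p_1}\cdots a_n^{p_n}\bar a_n^{p_n}\cdots\bar a_1^{p_1}$ satisfy $n$ independent equalities and form a context-free language.

Our main result, Theorem~\ref{thm:main}, is that on the languages $O_n(X)$ grammars never do better. The least dimension of a grammar equals the least number of counters, and both can be read from the geometry of $X$. We have not found this statement in the literature even for context-free grammars. The case $X=\{0\}$ gives back the optimality of the dimension $n$, which is already recorded in~\cite{GMS}.

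The geometric criterion then yields Theorem~\ref{thm:h10}: for each $k\geq2$, telling dimension $k$ from dimension $k+1$ is at least as hard as deciding whether a polynomial has a rational zero. The closest earlier result of this type is due to Cadilhac~\cite{Cad}, who reduces the same Diophantine problem to the context-freeness of semilinear subsets of $a_1^*\cdots a_d^*$.

Our lower bound rests on the fact that $O_1$ cannot be generated without branching. This is a theorem of Bishop, Elder, Evetts, Gallot and Levine~\cite{BEEGL}, which originates in Gallot's thesis~\cite{Gal}. We include a short proof of the form that we need. Yuyama~\cite{Yuy} has used the same theorem to show that $O_3$ is not a well-nested MCFL. Our results concern MCFLs only, and they do not address the classification of groups with an indexed word problem.

Section~\ref{sec:back} fixes notation. Section~\ref{sec:main} derives the main result from a cylinder lemma, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:h10} contains the reduction from Hilbert's tenth problem.

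\section{Background on Multiple Context Free Grammars and counters}\label{sec:back}

We write $[n]=\{1,\dots,n\}$. An \emph{interval} is a set of consecutive integers. A subset of $\Z^n$ is \emph{linear} if it has the form $b+\N p_1+\dots+\N p_s$, and \emph{semilinear} if it is a finite union of linear sets. The semilinear sets are, effectively, the sets definable in Presburger arithmetic~\cite{GS}.

A Multiple Context Free Grammar (MCFG) has finitely many non-terminals, each with a rank, an initial non-terminal $S$ of rank $1$, and finitely many rules
\[
A(w_1,\dots,w_l)\Rightarrow B_1(x_{1,1},\dots,x_{1,l_1}),\dots,B_p(x_{p,1},\dots,x_{p,l_p}).
\]
The $x_{i,j}$ are distinct variables. The $w_j$ are words made of letters and of these variables, and no variable is used twice in $w_1\cdots w_l$. From tuples derived for $B_1,\dots,B_p$, the rule derives a tuple for $A$ by substitution. The language of the grammar consists of the words derived for $S$. A \emph{$k$-MCFG} is an MCFG whose ranks are at most $k$, and a \emph{$k$-MCFL} is the language of such a grammar. The \emph{dimension} of an MCFL is the least $k\geq1$ for which it is a $k$-MCFL.

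We use three known facts.
\begin{itemize}
\item[(F1)] Every $k$-MCFL has a $k$-MCFG that is \emph{non-deleting}, meaning that each variable of each rule occurs exactly once in $w_1\cdots w_l$~\cite{SMFK}.
\item[(F2)] The $k$-MCFLs are closed under rational transductions~\cite{SMFK}.
\item[(F3)] The language $O_k$ is a $k$-MCFL~\cite{GMS}.
\end{itemize}

Consider a non-deleting $k$-MCFG over $\Sigma_n$. Each node of a derivation tree $T$ carries a rule, and hence the non-terminal on the left of that rule. We write $T_\nu$ for the subtree rooted at a node $\nu$. The \emph{value} $\sigma(T)$ is the total balance of the letters in the rules of $T$. The tree is \emph{complete} if its root carries $S$. It then derives a word $w$ with $\sigma(w)=\sigma(T)$. For a node $\nu$ of a complete tree, let $I(\nu)$ be the set of positions of $w$ written by the rules of $T_\nu$. This set is a union of at most $k$ intervals, and incomparable nodes have disjoint sets.

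A \emph{$k$-counter automaton} is a nondeterministic finite automaton, with $\varepsilon$-moves allowed, whose transitions also carry vectors of $\Z^k$. It accepts a word when some successful path reading that word has total vector $0$. The counters are thus blind in the sense of Greibach~\cite{Gre}. The languages accepted in this way are the \emph{$k$-counter languages}. They are exactly the images of $O_k$ under rational transductions, and they are closed under finite unions and rational transductions.

Finally, a set $Y\subseteq\Z^n$ is a \emph{$k$-cylinder} if it is semilinear and $Y+\Lambda=Y$ for some subgroup $\Lambda\leq\Z^n$ of rank at least $n-k$. For instance, a set defined by sign conditions on $k$ linear forms with integer coefficients is a $k$-cylinder.

\section{Main result}\label{sec:main}

The difficulty is to extract cylinders from an arbitrary grammar. The next lemma does this for any MCFL over $\Sigma_n$, whether or not it has the form $O_n(X)$. It is proved in Section~\ref{sec:proof}.

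\begin{lemma}[Cylinder lemma]\label{lem:cyl}
Let $L\subseteq\Sigma_n^*$ be a $k$-MCFL. There is a finite union $Z$ of $k$-cylinders such that
\[
\{x\in\Z^n\mid O_n(\{x\})\subseteq L\}\ \subseteq\ Z\ \subseteq\ \sigma(L).
\]
\end{lemma}

In the other direction, cylinders give automata.

\begin{proposition}\label{prop:counter}
If $X$ is a finite union of $k$-cylinders, then $O_n(X)$ is a $k$-counter language.
\end{proposition}

\begin{proof}
By closure under union, we may assume that $X$ is a single cylinder, with subgroup $\Lambda$. Write $\Z^n/\Lambda\cong\Z^d\times F$ with $d\leq k$ and $F$ finite. An automaton can maintain an element of this group, keeping the first component in its counters and the second in its state.

It first adds the balance of the input $w$. It then chooses a linear component $b+\N p_1+\dots+\N p_s$ of $X$, and uses $\varepsilon$-moves to subtract $b$ once and each $p_i$ any number of times. It accepts if the result is zero. This is possible exactly when $\sigma(w)\in X+\Lambda=X$.
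\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $X\subseteq\Z^n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $O_n(X)$ is a $k$-MCFL.
\item[(ii)] $X$ is a finite union of $k$-cylinders.
\item[(iii)] $O_n(X)$ is a $k$-counter language.
\end{enumerate}
\end{theorem}

\begin{proof}
For $L=O_n(X)$, both outer sets in Lemma~\ref{lem:cyl} equal $X$, so (i) implies (ii). Proposition~\ref{prop:counter} shows that (ii) implies (iii). Facts (F2) and (F3) show that (iii) implies (i).
\end{proof}

\begin{example}
Let $X\neq\emptyset$ be the set of integer points of a rational polyhedron, and let $V$ be the largest linear subspace by which the polyhedron is invariant. Then $X$ is invariant under $V\cap\Z^n$, and any subgroup with a coset inside $X$ lies in $V$. So $O_n(X)$ has dimension $\max(1,n-\dim V)$.

Now let $X=\{(x_1,x_2)\in\Z^2\mid x_1x_2\geq0\}$. Every point of $X$ lies on a line contained in the region $x_1x_2\geq 0$, and yet $O_2(X)$ is not context-free. Indeed, let $Y\subseteq X$ be invariant under a vector $v\neq0$. A line parallel to $v$ and far from the origin runs through the region $x_1x_2<0$ for a length greater than that of $v$, so it misses $Y$. Hence $Y$ lies on finitely many lines, and finitely many such sets cannot cover $X$.
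\end{example}

The cylinder lemma also tells when a counting constraint can be approximated by a grammar of small dimension.

\begin{corollary}
Let $X\subseteq Y\subseteq\Z^n$. There is a $k$-MCFL $L$ with $O_n(X)\subseteq L\subseteq O_n(Y)$ if and only if there is a finite union $Z$ of $k$-cylinders with $X\subseteq Z\subseteq Y$.
\end{corollary}

\begin{proof}
Given $L$, apply Lemma~\ref{lem:cyl}. Given $Z$, take $L=O_n(Z)$.
\end{proof}

\begin{corollary}
Let $G$ be a group with a finite-index subgroup $H\cong\Z^n$ and a right transversal $R$ of $H$. Let $\pi\colon\Gamma^*\to G$ be a surjective morphism with $\Gamma$ finite, and let $X\subseteq G$. The following are equivalent: $\pi^{-1}(X)$ is a $k$-MCFL; it is a $k$-counter language; for each $t\in R$, the set $X_t=Xt^{-1}\cap H$ is a finite union of $k$-cylinders.
\end{corollary}

\begin{proof}
Choose a morphism $\varphi\colon\Sigma_n^*\to\Gamma^*$ with $\pi\varphi=\sigma$, and a word $w_t$ with $\pi(w_t)=t$. Then $O_n(X_t)=\{w\mid\varphi(w)w_t\in\pi^{-1}(X)\}$, which is a rational image of $\pi^{-1}(X)$.

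Conversely, Schreier rewriting gives a finite transducer with state set $R$. On a word representing $ht$, with $h\in H$ and $t\in R$, it outputs a word of balance $h$ and ends in state $t$. So $\pi^{-1}(X)$ is a finite union of rational images of the languages $O_n(X_t)$. Theorem~\ref{thm:main} and the closure properties of Section~\ref{sec:back} conclude the proof.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:cyl} uses words that have a prescribed balance but make arbitrarily long detours. Such words exist because the letters have inverses. For this reason Theorem~\ref{thm:main} does not classify all commutative languages, only those recognized by a group.
\end{remark}

\section{Sweeps, pumps, and proof of the cylinder lemma}\label{sec:proof}

We first construct a word that cannot be built one letter at a time while staying nearly balanced. We then show that each node of a derivation is nearly balanced modulo a subgroup determined by the grammar. If that subgroup is too small, the branching of the derivation can be confined to $k$ paths, and this contradicts the first step.

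\subsection{Words without sweeps}

Let $\epsilon=\epsilon_1\cdots\epsilon_m$ be a word over $\{+,-\}$, whose letters we read as $\pm1$. For $Y\subseteq[m]$, put $\epsilon(Y)=\sum_{i\in Y}\epsilon_i$. A \emph{$K$-sweep} of $\epsilon$ is a chain $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_m=[m]$ with $|Y_t|=t$, such that each $Y_t$ is a union of at most $K$ intervals and $|\epsilon(Y_t)|\leq K$.

The following lemma is the combinatorial content of the main theorem of~\cite{BEEGL}. The word we use follows their idea of placing long ascents, at many scales, inside every descent.

\begin{lemma}\label{lem:sweep}
For every integer $K\geq1$, some nonempty word $\epsilon$ of sum $0$ has no $K$-sweep.
\end{lemma}

\begin{proof}
Let $D_0$ be the one-letter word $-$, and define
\[
h_i=(2K+1)(2|D_i|+2),\qquad D_{i+1}=(+)^{h_i}\,D_i^{\,h_i+1}.
\]
Each $D_i$ has sum $-1$. Take for $\epsilon$ the letter $+$ followed by $D_{2K+1}$.

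For each $i\leq2K+1$, the construction displays $\epsilon$ as a concatenation of copies of $D_i$ and of plus signs. An interval that contains no whole copy of $D_i$ meets at most two copies. Therefore
\begin{equation}\label{eq:drop}
\text{every interval of sum less than $-2|D_i|$ contains a copy of $D_i$.}
\end{equation}
An \emph{$i$-run} is the interval formed by the first $h_i$ positions of one of these copies of $D_{i+1}$. Runs of different levels are disjoint.

Suppose that $(Y_t)$ is a $K$-sweep. A run is \emph{open} at time $t$ if $Y_t$ contains some but not all of its positions. The times at which a given $i$-run $R$ is open form an interval $[s,t]$, and $Y_t\setminus Y_s$ contains exactly $h_i-2$ positions of $R$. We construct $i$-runs $R_i$, for $i=2K,\dots,0$, whose time intervals $[s_i,t_i]$ are nested.

Let $R_{2K}$ be the unique $2K$-run. Given $R_i$ with $i\geq1$, put $E=(Y_{t_i}\setminus Y_{s_i})\setminus R_i$. This set is a union of at most $2K+1$ disjoint intervals, and
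\[
\epsilon(E)\leq 2K-(h_i-2)<-(2K+1)\cdot2|D_i|.
\]
By~\eqref{eq:drop}, $E$ contains a copy of $D_i$, and hence an $(i-1)$-run $R_{i-1}$. No position of this run is in $Y_{s_i}$, and all of them are in $Y_{t_i}$. So $[s_{i-1},t_{i-1}]\subseteq[s_i,t_i]$.

At time $s_0$, the $2K+1$ disjoint runs $R_0,\dots,R_{2K}$ are all open. Each contains two consecutive positions of which exactly one lies in $Y_{s_0}$. A union of $K$ intervals has at most $2K$ such pairs, which is a contradiction.
\end{proof}

\subsection{Pumps}

Fix a non-deleting $k$-MCFG for $L$, and let $h$ be its number of non-terminals. A \emph{pump} is a derivation tree from which we have removed the subtree at a node, other than the root, that carries the same non-terminal as the root. Its value is the total balance of the letters in its remaining rules. Heights are counted in edges.

For a set $U$ of non-terminals, we define the following objects.
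\begin{itemize}
\item $P_U$ is the finite set of values of the pumps of height at most $h$ whose non-terminals all lie in $U$.
\item $M_U$ is the submonoid of $\Z^n$ generated by $P_U$, and $\Lambda_U=M_U\cap(-M_U)$ is its group of invertible elements.
\item $X_U$ is the set of values of the complete trees whose set of non-terminals is exactly $U$.
\end{itemize}
The sets $X_U$ have union $\sigma(L)$.

Each $X_U$ is semilinear. To see this, forget the tuple structure of the rules, and let each rule also emit a marker naming its non-terminal. The result is a context-free grammar, whose Parikh image is semilinear by Parikh's theorem~\cite{Par}. We obtain $X_U$ by keeping the vectors in which exactly the markers of $U$ occur, and applying a linear map.

A pump over $U$ can be inserted in any tree whose set of non-terminals is exactly $U$, and this does not change that set. Thus $X_U+M_U=X_U$, and in particular
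\begin{equation}\label{eq:inv}
X_U+\Lambda_U=X_U.
\end{equation}

\begin{lemma}\label{lem:balance}
For every $U$ and every $x\in\Z^n$, there is a finite set $F\subseteq\Z^n$ with the following property. If $T$ is a complete tree of value $x$ with set of non-terminals $U$, then $\sigma(T_\nu)\in F+\Lambda_U$ for every node $\nu$ of $T$.
\end{lemma}

\begin{proof}
Let $B$ be the finite set of values of the derivation trees of height less than $h$. A tree of height at least $h$ has a subtree of height exactly $h$. A longest branch of that subtree repeats a non-terminal, so a pump of height at most $h$ can be cut out. Repeated cutting turns any tree with non-terminals in $U$ into a tree of height less than $h$ with the same root non-terminal, and subtracts an element of $M_U$ from its value.

Apply this to $T_\nu$. We get a tree $T'$ with non-terminals in $U$ and of value $b\in B$, such that $\sigma(T_\nu)=b+g$ with $g\in M_U$. Replacing $T_\nu$ by $T'$ in $T$ gives a tree of value $x-g$. Cutting this tree in turn gives $x-g=b'+g'$ with $b'\in B$ and $g'\in M_U$.

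Let $p_1,\dots,p_s$ be the elements of $P_U\setminus\Lambda_U$. Modulo $\Lambda_U$, write $g\equiv\sum\mu_ip_i$ and $g'\equiv\sum\mu_i'p_i$ with $\mu,\mu'\in\N^s$. Then $\mu+\mu'$ belongs to
\[
E_{b'}=\Bigl\{\lambda\in\N^s\ \Big|\ \sum_i\lambda_ip_i\in x-b'+\Lambda_U\Bigr\}.
\]
This set is an antichain. Indeed, if $\lambda\leq\lambda'$ both lie in it and $\lambda_j<\lambda'_j$, then $\sum_i(\lambda_i'-\lambda_i)p_i\in\Lambda_U$. This gives $-p_j\in M_U$, which contradicts $p_j\notin\Lambda_U$. By Dickson's lemma, each $E_{b'}$ is finite. Hence $b+\sum\mu_ip_i$ ranges over a finite set that depends only on $U$ and $x$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cyl}}

Let $Z$ be the union of the sets $X_U$ for which $\Lambda_U$ has rank at least $n-k$. By~\eqref{eq:inv}, $Z$ is a finite union of $k$-cylinders, and it is contained in $\sigma(L)$.

Suppose for a contradiction that $O_n(\{x\})\subseteq L$ and $x\notin Z$. Let $\mathcal U$ be the family of the sets $U$ for which $\Lambda_U$ has rank at most $n-k-1$. Every complete tree of value $x$ has its set of non-terminals in $\mathcal U$. In particular, $\mathcal U$ is nonempty. We shall find one $K$ such that every nonempty sign word of sum $0$ has a $K$-sweep.

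\emph{The words.} Choose $g_0,\dots,g_k\in\Z^n$ that are linearly independent modulo the subspace $\Q\Lambda_U$, simultaneously for all $U\in\mathcal U$. They can be chosen one at a time, since each has to avoid finitely many proper subspaces of $\Q^n$. Fix words $u_+,u_-,v_1,\dots,v_k,z$ with
\[
\sigma(u_\pm)=\pm g_0+g_1+\dots+g_k,\qquad\sigma(v_j)=-g_j,\qquad\sigma(z)=x.
\]
The words $u_\pm$ and $v_j$ are nonempty, since their balances are nonzero. Given a sign word $\epsilon$ of sum $0$ and length $m\geq1$, put
\[
w=u_{\epsilon_1}\cdots u_{\epsilon_m}\ v_1^m\ v_2^m\cdots v_k^m\ z.
\]
Then $\sigma(w)=x$, so $w$ has a complete derivation tree $T$, with set of non-terminals $U\in\mathcal U$.

We call the displayed factors $u_{\epsilon_i}$ and $v_j$ \emph{blocks}. They are grouped into $k+1$ consecutive \emph{zones}, namely $u_{\epsilon_1}\cdots u_{\epsilon_m}$ and the $k$ words $v_j^m$. The first positions of the last $k$ zones are the \emph{anchors}.

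\emph{Every node is nearly balanced.} For a node $\nu$, let $J(\nu)\subseteq[m]$ be the set of the indices $i$ such that the block $u_{\epsilon_i}$ starts at a position of $I(\nu)$. Let $n_j(\nu)$ be the number of blocks $v_j$ that start at a position of $I(\nu)$. The set $J(\nu)$ is a union of at most $k$ intervals.

At most $2k$ blocks are only partly covered by $I(\nu)$. Therefore $\sigma(T_\nu)$ differs from
\[
\epsilon(J(\nu))\,g_0+\sum_{j=1}^k\bigl(|J(\nu)|-n_j(\nu)\bigr)g_j
\]
by a vector whose size is bounded in terms of $k$ and the fixed words. By Lemma~\ref{lem:balance}, the displayed vector ranges over a fixed finite set modulo $\Q\Lambda_U$. Its coefficients are determined by its class, since the $g_j$ are independent modulo $\Q\Lambda_U$. As $\mathcal U$ is finite, there is an integer $C$, independent of $\epsilon$, $T$ and $\nu$, such that
\begin{equation}\label{eq:C}
|\epsilon(J(\nu))|\leq C\qquad\text{and}\qquad\bigl|\,|J(\nu)|-n_j(\nu)\bigr|\leq C\quad\text{for all }j\in[k].
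\end{equation}

\emph{Large nodes contain an anchor.} Call $\nu$ \emph{anchored} if $I(\nu)$ contains an anchor. If $|J(\nu)|>C$, then every $n_j(\nu)$ is positive by~\eqref{eq:C}, so $I(\nu)$ meets all $k+1$ zones. Since $I(\nu)$ is a union of at most $k$ intervals, one of them meets two zones and thus contains an anchor. Consequently, every node that is not anchored satisfies $|J(\nu)|\leq C$.

\emph{The sweep.} The root is anchored, and so is the parent of an anchored node. There are at most $k$ anchored nodes at each depth. Let $J_d$ be the union of the sets $J(\nu)$ over the anchored nodes of depth $d$. Then $[m]=J_0\supseteq J_1\supseteq\cdots$, and $J_d$ is empty for large $d$. Each $J_d$ is a disjoint union of at most $k$ sets $J(\nu)$. It is therefore a union of at most $k^2$ intervals, and $|\epsilon(J_d)|\leq kC$.

Let $r$ bound both the number of letters and the number of premises in a rule. An index in $J_d\setminus J_{d+1}$ comes either from the rule at an anchored node of depth $d$, or from a child of such a node that is not anchored. Hence $|J_d\setminus J_{d+1}|\leq kr(C+1)$.

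Refine the chain of the $J_d$ so that its sets grow from $\emptyset$ to $[m]$ one index at a time. Each set of the refined chain consists of some $J_d$ and at most $kr(C+1)$ further indices. We obtain a $K$-sweep of $\epsilon$ with
\[
K=k^2+kC+kr(C+1).
\]
This number does not depend on $\epsilon$, which contradicts Lemma~\ref{lem:sweep}.\qed

\section{The dimension and Hilbert's tenth problem}\label{sec:h10}

For a semilinear set $X$, condition (ii) of Theorem~\ref{thm:main} is semi-decidable: enumerate the finite unions of $k$-cylinders and test equality with $X$ in Presburger arithmetic. The required subgroups need not be visible in a description of $X$, however. We now show that finding them can amount to solving a Diophantine equation.

\begin{theorem}\label{thm:h10}
Fix $k\geq2$. From a polynomial $f$ with integer coefficients, one can compute an integer $n$ and a semilinear set $X\subseteq\Z^n$ such that $O_n(X)$ has dimension $k$ if $f$ has a rational zero, and dimension $k+1$ otherwise.
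\end{theorem}

\begin{proof}
We treat $k=2$ first. By naming intermediate results, we replace $f=0$ by a system in unknowns $s_1,\dots,s_m$ that is solvable over $\Q$ exactly when $f=0$ is, and whose equations have the forms
\[
s_i=1,\qquad s_i+s_j=s_l,\qquad s_is_j=s_l.
\]
The indices need not be distinct.

\emph{Tests.} Consider vectors $(y,z,\tau)\in\Q^m\times\Q^m\times\Q^2$, and let $e_1,\dots,e_m$ be the standard basis of $\Q^m$. A \emph{test} is an implication whose premises are finitely many homogeneous linear equations, with integer coefficients, and whose conclusion is one such equation. A set \emph{passes} a test if all its points satisfy the implication. We use three basic tests,
\[
z=0\implies\tau_2=0,\qquad y=0\implies\tau_1=0,\qquad y=z\implies\tau_1=\tau_2,
\]
and one further test for each equation of the system:
\[
\begin{array}{lll}
s_i=1: & y=z_1e_i & \implies\tau_1=z_1,\\
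s_i+s_j=s_l: & y=z_1(e_i+e_j-e_l) & \implies\tau_1=0,\\
s_is_j=s_l: & y=y_ie_i\ \text{ and }\ z=\tau_1e_j-y_ie_l & \implies\tau_2=0.
\end{array}
\]
The graph of a linear map $(y,z)\mapsto\tau$ passes the basic tests if and only if it equals
\[
W_s=\{(y,z,\tau)\mid\tau_1=s\cdot y,\ \tau_2=s\cdot z\}
\]
for some $s\in\Q^m$. Moreover, $W_s$ passes the test of an equation if and only if $s$ satisfies that equation. For a product, this holds because the premises give $\tau_1=s_iy_i$ and $\tau_2=(s_is_j-s_l)y_i$, with $y_i$ arbitrary.

\emph{The set $X$.} Number the tests from $1$ to $q$, and add coordinates $\rho\in\Q^q$. Thus $n=2m+2+q$. Define forbidden sets in $\Q^n$ by
\begin{align*}
F_0&=\{y=z=0,\ \rho=0,\ \tau\neq0\},\\
F_p&=\{\rho_p>0,\ \rho_{p'}=0\text{ for all }p'\neq p,\ (y,z,\tau)\text{ fails test }p\}\qquad(p\in[q]).
\end{align*}
Let $X$ be the set of integer points outside $F_0\cup\dots\cup F_q$. It is effectively semilinear.

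The set $X\setminus\{0\}$ is the union of the following subsets of $\Z^n$:
\begin{itemize}
\item $\{\rho_p<0\}$, and $\{\rho_p>0,\ \rho_{p'}>0\}$ for $p\neq p'$;
\item $\{\rho_p>0,\ \ell\neq0\}$, where $\ell=0$ is a premise of test $p$;
\item $\{\rho_p>0,\ \ell=0\}$, where $\ell=0$ is the conclusion of test $p$;
\item $\{\sum_p\rho_p=0,\ y_i\neq0\}$ and $\{\sum_p\rho_p=0,\ z_i\neq0\}$.
\end{itemize}
Indeed, each of these sets avoids the origin and all forbidden sets. The first three families cover the points of $X$ with $\rho\neq0$, and the last covers the nonzero points of $X$ with $\rho=0$.

Each listed set is a $2$-cylinder, so only the origin remains to be covered. It lies in the $3$-cylinder $\{\tau=0,\ \sum_p\rho_p=0\}$, which is contained in $X$. A subgroup contained in $X$ meets the $\tau$-plane trivially because of $F_0$, so its rank is at most $n-2$. By Theorem~\ref{thm:main}, $O_n(X)$ therefore has dimension $2$ if $X$ contains a subgroup of rank $n-2$, and dimension $3$ otherwise.

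\emph{From a solution to a subgroup.} If $s$ solves the system, then $W_s\times\Q^q$ avoids all forbidden sets. Its integer points form a subgroup of rank $n-2$ contained in $X$.

\emph{From a subgroup to a solution.} Let $W$ be the rational span of a subgroup of rank $n-2$ contained in $X$. The forbidden sets are invariant under positive scaling, so $W$ avoids them. Since $W$ avoids $F_0$, it is a complement of the $\tau$-plane. It is thus the graph of a linear map
\[
\tau=A(y,z)+\sum_p\rho_p\beta_p,\qquad\beta_p\in\Q^2.
\]
Let $W'$ be the graph of $A$. Since $W$ avoids $F_p$, the affine space $W'_p=W'+(0,0,\beta_p)$ passes test $p$.

Suppose that some $w_0\in W'_p$ satisfies the premises of test $p$. If $w\in W'$ satisfies them too, then so does $w_0+w\in W'_p$. Both $w_0$ and $w_0+w$ then satisfy the conclusion, and hence so does $w$. In that case $W'$ passes test $p$.

For every test that is not a product test, the premises involve only $y$ and $z$, and we can take $w_0=(0,0,\beta_p)$. In particular $W'$ passes the basic tests, so $W'=W_s$ for some $s\in\Q^m$. For the test $p$ of an equation $s_is_j=s_l$, let $\beta$ be the first coordinate of $\beta_p$. Take for $w_0$ the point of $W'_p$ with $y=0$ and $z=\beta e_j$. It has $\tau_1=\beta$, so it satisfies the premises. Hence $W_s$ passes all tests, and $s$ solves the system. This proves the theorem for $k=2$.

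For $k>2$, use $X\times\{0\}\subseteq\Z^{n+k-2}$. Taking the product with $\{0\}$ turns a $j$-cylinder into a $(j+k-2)$-cylinder, and it leaves unchanged the largest rank of a subgroup contained in the set. The same argument then gives dimension $k$ or $k+1$.
\end{proof}

A recent preprint~\cite{OAI} proves that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Theorems~\ref{thm:main} and~\ref{thm:h10} do not depend on that result. Combined with it, they give the following consequence.

\begin{corollary}
For each fixed $k\geq2$, it is undecidable, given $n$ and a semilinear set $X\subseteq\Z^n$, whether $O_n(X)$ is a $k$-MCFL. Equivalently, it is undecidable whether $O_n(X)$ is a $k$-counter language.
\end{corollary}

\end{document}
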